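\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate,tikz,bm}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\P{\mathcal P}
\def\i{\bm i}
\def\j{\bm j}
\def\vp{\varphi}
\def\dR{\mathsf R}
\def\dT{\mathsf T}
\def\dL{\mathsf L}
\def\dB{\mathsf B}
\newcommand{\st}[2]{\mathsf{#1}\,|\,\mathsf{#2}}

\begin{document}

\title[The seventh Hata graph detects cut points of GSCs]{The seventh Hata graph detects cut points of \\ generalized Sierpi\'nski carpets}
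\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dai, Luo, Ruan, Wang and Xiao characterized the connected generalized Sierpi\'nski carpets (GSCs) that have cut points by a condition on all of their Hata graphs. Ruan, Wang and Xiao then showed that about $3^8$ of these graphs are enough. We find the optimal number, which is seven. A connected GSC with digit set $\D$ has a cut point if and only if the deletion of some vertex from its seventh Hata graph leaves two components with at least $|\D|^6-1$ vertices each. The same threshold works at every higher level.

On the other hand, in every base $N\geq 11$ we construct a GSC that is homeomorphic to the standard Sierpi\'nski carpet and satisfies the cut point condition up to level six. These examples also show that the threshold is asymptotically sharp. The criterion holds for Bara\'nski carpets as well.
\end{abstract}

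\maketitle

\tableofcontents

\section{Introduction}

Two classical theorems govern the topology of connected self-similar sets in the plane. Hata~\cite{Hat85} proved that the attractor of an iterated function system is connected exactly when the intersection graph of its first-level pieces is connected, and that it is then locally connected. Whyburn~\cite{Why58} proved that a locally connected planar continuum of topological dimension one is homeomorphic to the standard Sierpi\'nski carpet exactly when it has no local cut points. Here a \emph{cut point} of a connected space is a point with disconnected complement, and a \emph{local cut point} is a point that is a cut point of one of its connected neighborhoods. In order to recognize the carpet among self-similar sets, one therefore needs to detect cut points.

We study this problem for the following class. Fix an integer $N\geq 2$ and a digit set $\D\subset\{0,\ldots,N-1\}^2$ with $1<|\D|<N^2$, and put $\vp_i(x)=(x+i)/N$ for $i\in\D$. The non-empty compact set $F=F(N,\D)$ satisfying $F=\bigcup_{i\in\D}\vp_i(F)$ is a \emph{generalized Sierpi\'nski carpet} (GSC), also known as a fractal square. The survey~\cite{LR25} describes what is known about the topology of these sets. Our notation is that of~\cite{DLRWX23}.
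\begin{enumerate}
\item $\D^k$ is the set of words of length $k$ over $\D$, and $\i|_m$ is the prefix of length $m$ of a word $\i$. The $m$-fold repetition of a digit $j$ is written $j^m$.
\item For $\i=i_1\cdots i_k$ we put $\vp_{\i}=\vp_{i_1}\circ\cdots\circ\vp_{i_k}$, and call $\vp_{\i}(F)$ a level-$k$ \emph{cell}.
\item $G-\{v\}$ is the graph that remains when the vertex $v$ is deleted from a graph $G$.
\end{enumerate}

\begin{definition}
The \emph{$k$-th Hata graph} $\Gamma_k$ of $F$ has vertex set $\D^k$, two distinct words being adjacent when their cells intersect. Suppose that $F$, and hence every $\Gamma_k$, is connected. We let $\chi(\Gamma_k)$ be the largest $n$ such that, for some vertex $v$, the graph $\Gamma_k-\{v\}$ has two components with at least $n$ vertices each. If $\Gamma_k$ has no cut vertex, then $\chi(\Gamma_k)=0$.
\end{definition}

A connected GSC is \emph{fragile} if its level-$1$ cells can be divided into two groups whose unions have exactly one common point. That point is then a cut point. Dai, Luo, Ruan, Wang and Xiao obtained the following characterization.

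\begin{theorem}[{\cite[Theorems 1.5, 1.6 and 1.11]{DLRWX23}}]\label{thm:known}
Let $F=F(N,\D)$ be a connected GSC.
\begin{enumerate}
\item $F$ has cut points if and only if $\chi(\Gamma_k)\geq|\D|^{k-1}-1$ for every $k\geq 2$. When $F$ is non-fragile, the same holds with $|\D|^{k-1}$ in place of $|\D|^{k-1}-1$.
\item If $F$ has no cut points, then it has local cut points if and only if there are $n\in\{1,2\}$, $x\in F$ and a partition $I\cup J$ of $\{\i\in\D^n: x\in\vp_{\i}(F)\}$ such that
\begin{equation}\label{eq:locfrag}
\Big(\bigcup_{\i\in I}\vp_{\i}(F)\Big)\cap\Big(\bigcup_{\i\in J}\vp_{\i}(F)\Big)=\{x\}.
\end{equation}
\end{enumerate}
\end{theorem}

The first part involves infinitely many graphs. Ruan, Wang and Xiao reduced it to a finite test, a result that had been announced in~\cite{DLRWX23} in the form that the levels $k\leq 3^8+4$ suffice.

\begin{theorem}[\cite{RWX23}]\label{thm:RWX}
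Let $M=3^8+3$. A non-fragile connected GSC has cut points if and only if $\chi(\Gamma_M)\geq|\D|^{M-1}$.
\end{theorem}

To our knowledge this value of $M$ has not been lowered. In the other direction, \cite[Example 1.7]{DLRWX23} shows that level $2$ is not enough. Our two main results close the gap.

\begin{theorem}\label{thm:main}
Let $F=F(N,\D)$ be a connected GSC and let $k\geq 7$. Then $F$ has cut points if and only if $\chi(\Gamma_k)\geq|\D|^6-1$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $N\geq 11$ there is a GSC $F(N,\D)$, homeomorphic to the standard Sierpi\'nski carpet, such that
\[
\chi(\Gamma_k)\geq|\D|^{k-1}\quad\text{for } 2\leq k\leq 6,\qquad
\chi(\Gamma_k)\geq\Big(1-\frac{12}{N}\Big)|\D|^{6}\quad\text{for } k\geq 7.
\]
\end{theorem}

Thus the condition in Theorem~\ref{thm:known}(1) need only be checked at the single level $k=7$, and checking all lower levels is not enough. Likewise, $M=7$ is the least value for which Theorem~\ref{thm:RWX} is true. We also obtain a dichotomy: either $\chi(\Gamma_k)\geq|\D|^{k-1}-1$ for all $k\geq2$, or $\chi(\Gamma_k)\leq|\D|^6-2$ for all $k\geq 7$. The second estimate in Theorem~\ref{thm:sharp} shows that the latter bound cannot be replaced by $c|\D|^6$ for any constant $c<1$.

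Combining Theorems~\ref{thm:main} and~\ref{thm:known}(2) with the theorems of Hata and Whyburn gives the following criterion. By Theorem~\ref{thm:sharp}, the level $7$ is optimal here too.

\begin{corollary}\label{cor:carpet}
A connected GSC is homeomorphic to the standard Sierpi\'nski carpet if and only if $\chi(\Gamma_7)<|\D|^6-1$ and there are no $n,x,I,J$ as in Theorem~\ref{thm:known}(2).
\end{corollary}

Let us describe the proof. A cut vertex of $\Gamma_n$ divides the other vertices into two sides. Whether this division persists at deeper levels depends only on which neighbors of the cut vertex lie on which side. We call this datum a \emph{state}. It was introduced in~\cite[Section 5]{RWX23}, where the number $3^8$ arises from applying the pigeonhole principle to states. Related finite-state descriptions of the topology of fractals appear in~\cite{Ban23,BDN17}, and Hata graphs were used to locate cut points in~\cite{LLST16}.

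We attach to each state a \emph{height}, the number of further levels for which the division can be maintained, and we bound the number of values taken by the height. This leads to the following statement.

\begin{theorem}\label{thm:height}
For every connected GSC, the height of a state is either infinite or at most $5$.
\end{theorem}

Planarity allows us to consider only a short list of states. In the hardest case they are diagonals of an octagon, and diagonals belonging to different first-level cells do not cross. The number $5$ is the number of diagonals in a triangulation of the octagon, and the examples in Theorem~\ref{thm:sharp} realize one such triangulation. Fragile and non-fragile carpets are treated together, and no computer search is used.

The paper is arranged as follows. Section~\ref{sec:cuts} defines cuts, states and heights. Section~\ref{sec:tight} reduces the study of heights to that of tight states, and Section~\ref{sec:five} proves Theorem~\ref{thm:height}. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:main} and~\ref{sec:example}. In Section~\ref{sec:remarks} we explain how to run the test without drawing $\Gamma_7$, and we treat Bara\'nski carpets.

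\section{Cuts of Hata graphs and their heights}\label{sec:cuts}

In Sections~\ref{sec:cuts}--\ref{sec:main}, $F=F(N,\D)$ is a fixed connected GSC.

\subsection{Directions and ports}

Put
\[
\P=\{t\in\Z^2\setminus\{0\}: F\cap(F+t)\neq\varnothing\}.
\]
This is a non-empty symmetric subset of $\{0,\pm1\}^2$. Its elements are called \emph{directions}, and we order them cyclically by their arguments. A direction is \emph{axial} if it is one of
\[
\dR=(1,0),\quad \dT=(0,1),\quad \dL=(-1,0),\quad \dB=(0,-1),
\]
and \emph{diagonal} otherwise. If $\P$ contains a diagonal direction, then $F$ contains the corresponding two opposite corners of the unit square. Hence, if $\P$ contains both $(1,1)$ and $(1,-1)$, then all four corners belong to $F$ and $|\P|=8$.

We make $\Z^2$ into a graph by declaring $u$ and $v$ \emph{adjacent} when $u-v\in\P$. Connectedness of subsets of $\Z^2$ always refers to this graph. A word $\i=i_1\cdots i_m$ is identified with the point $\sum_{k=1}^m N^{m-k}i_k\in\Z^2$. Then $\vp_{\i}(F)=N^{-m}(F+\i)$, so $\Gamma_m$ is the subgraph induced on $\D^m$. We extend concatenation of words by writing
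\[
uw=N^mu+w,\qquad Z\D^m=\{uw: u\in Z,\ w\in\D^m\}
\]
for $u\in\Z^2$, $w\in\D^m$ and $Z\subset\Z^2$. The sets $u\D^m$, $u\in\Z^2$, are pairwise disjoint and connected. Since $F+u=N^{-m}(F+u\D^m)$, we have for $u\neq v$
\begin{equation}\label{eq:adj}
u \text{ is adjacent to } v\iff\text{some point of $u\D^m$ is adjacent to some point of $v\D^m$}.
\end{equation}
In particular, $Z\D^m$ is connected whenever $Z$ is.

\begin{definition}
Let $t\in\P$ and $m\geq1$. A \emph{$t$-port} of level $m$ is a word in $\D^m$ that is adjacent to some point of $t\D^m=N^mt+\D^m$. The set of these words is denoted by $\partial_t\D^m$. For $P\subset\P$ we put $\partial_P\D^m=\bigcup_{t\in P}\partial_t\D^m$.
\end{definition}

By~\eqref{eq:adj}, the set $\partial_t\D^m$ is non-empty, and it consists exactly of the prefixes of length $m$ of the words in $\partial_t\D^{m+1}$. Moreover,
\begin{equation}\label{eq:ports}
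\partial_t\D^{m+1}=\{iw:\ i\in\D,\ u\in\P,\ i+u\in t\D,\ w\in\partial_u\D^m\}.
\end{equation}
Every direction $u$ occurring in~\eqref{eq:ports} is either diagonal or equal to $t$. If $t$ is diagonal, then $\partial_t\D^m=\{c^m\}$, where $c$ is the corner digit in the direction $t$.

\begin{lemma}\label{lem:thin}
If $\partial_t\D^2$ consists of a single word $ij$, then $\partial_t\D^m=\{ij^{m-1}\}$ for all $m\geq1$.
\end{lemma}
\begin{proof}
We have $\partial_t\D=\{i\}$. Let $U=\{u\in\P: i+u\in t\D\}$. By~\eqref{eq:ports}, $\partial_u\D=\{j\}$ for each $u\in U$. Assume the assertion for some $m$, and let $u\in U$. If $u$ is diagonal, then $\partial_u\D^m=\{j^m\}$. Otherwise $u=t$, so $i=j$ and again $\partial_u\D^m=\{j^m\}$. Now~\eqref{eq:ports} gives the assertion for $m+1$.
\end{proof}

\subsection{Cuts, states and heights}

\begin{definition}
A \emph{cut} is a triple $\kappa=(X,v,Y)$ such that $v\in\Z^2$, the \emph{sides} $X,Y$ are disjoint non-empty finite subsets of $\Z^2\setminus\{v\}$, no point of $X$ is adjacent to a point of $Y$, and the \emph{support} $Z=X\cup\{v\}\cup Y$ is connected. If $Z=\D^n$, we call $\kappa$ a \emph{cut of $\Gamma_n$}.

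For $m\geq1$ and $w\in\D^m$, an \emph{$m$-refinement} of $\kappa$ at $w$ is a cut $(X',vw,Y')$ with support $Z\D^m$ such that $X\D^m\subset X'$ and $Y\D^m\subset Y'$. The \emph{height} $h(\kappa)\in\{0,1,\ldots,\infty\}$ is the supremum of those $m$ for which an $m$-refinement exists, and is $0$ if there are none.
\end{definition}

\begin{definition}
A \emph{state} $P\,|\,Q$ is an unordered pair of disjoint non-empty subsets of $\P$, called its \emph{classes}, such that no element of $P$ is adjacent to an element of $Q$. The state of a cut $(X,v,Y)$ is given by
\[
P=\{t\in\P: v+t\in X\},\qquad Q=\{t\in\P: v+t\in Y\}.
\]
We say that $P\,|\,Q$ is \emph{contained} in $P'\,|\,Q'$ if, after a possible exchange of the classes, $P\subset P'$ and $Q\subset Q'$. A word $w\in\D^m$ \emph{separates} $P\,|\,Q$ if no component of $\Gamma_m-\{w\}$ meets both $\partial_P\D^m$ and $\partial_Q\D^m$.
\end{definition}

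The two classes of a cut are non-empty because its support is connected. Every state $P\,|\,Q$ is the state of a cut, namely $(P,0,Q)$.

\begin{lemma}\label{lem:state}
A cut has a refinement at $w$ if and only if $w$ separates its state.
\end{lemma}
\begin{proof}
Let $(X,v,Y)$ have state $P\,|\,Q$, and let $w\in\D^m$. By~\eqref{eq:adj}, there are no edges between $X\D^m$ and $Y\D^m$. For $u\in\D^m$, the point $vu$ has a neighbor in $X\D^m$ exactly when $u\in\partial_P\D^m$, and a neighbor in $Y\D^m$ exactly when $u\in\partial_Q\D^m$. So a refinement at $w$ is the same thing as a distribution of the components of $\Gamma_m-\{w\}$ between the two sides in which those meeting $\partial_P\D^m$ go to the side of $X$ and those meeting $\partial_Q\D^m$ go to the side of $Y$.
\end{proof}

The height of a cut therefore depends only on its state $s$, and we denote it also by $h(s)$.

\begin{lemma}\label{lem:basic}
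Heights have the following properties.
\begin{enumerate}
\item If $w$ separates $s$, then so does every non-empty prefix of $w$.
\item If $h(\kappa)\geq1$, then $h(\kappa)=1+\max h(\kappa')$, where $\kappa'$ runs over the $1$-refinements of $\kappa$.
\item If $s$ is contained in $s'$, then $h(s)\geq h(s')$.
\item If $|\partial_t\D^2|=1$, and in particular if $t$ is diagonal, then every state having $\{t\}$ as a class has infinite height.
\end{enumerate}
\end{lemma}
\begin{proof}
An $m'$-refinement of an $m$-refinement is an $(m+m')$-refinement. Conversely, consider an $(m+m')$-refinement at $ww'$, $w\in\D^m$, of a cut $(X,v,Y)$ with support $Z$. For each $u\in Z\D^m\setminus\{vw\}$, the connected set $u\D^{m'}$ lies in one of its sides. Sorting the points $u$ accordingly, we obtain an $m$-refinement at $w$, and the given cut is an $m'$-refinement of it. This proves (1) and, since there are finitely many $1$-refinements, also (2).

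A word that separates $s'$ separates every state contained in $s'$, which gives (3). In (4), Lemma~\ref{lem:thin} provides a unique $t$-port at each level, and this word separates the state.
\end{proof}

\section{Tight states}\label{sec:tight}

For $t\in\P$, let $\tau_t$ be the largest state having $\{t\}$ as a class. Its other class consists of all directions that are neither equal nor adjacent to $t$, and so contains $-t$. The next lemma rests on the fact that a bridge of a graph can be cut at either end.

\begin{lemma}\label{lem:bridge}
Let $\kappa$ be a cut of finite height. If the state of some $1$-refinement of $\kappa$ has $\{t\}$ as a class, then $h(\kappa)>h(\tau_{-t})$.
\end{lemma}
\begin{proof}
Write $\kappa=(X,v,Y)$, and let $(X',vj,Y')$ be the refinement. We may assume that $y=vj+t$ is the only neighbor of $vj$ in $X'$.

Suppose that $y\in v\D$. Then $(X'\setminus\{y\},\,y,\,Y'\cup\{vj\})$ is another $1$-refinement of $\kappa$. The only neighbor of $y$ in its second side is $vj=y-t$, so its state is contained in $\tau_{-t}$. Parts (2) and (3) of Lemma~\ref{lem:basic} give the assertion.

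Suppose that $y\notin v\D$. As $v\D$ is connected and contains no neighbor of $vj$ belonging to $X'$, it does not meet $X'$. Hence $\{vj,y\}$ is the only edge between $v\D$ and $X\D$. By~\eqref{eq:adj}, the class of $\kappa$ belonging to $X$ is a single direction $p$. We have $\partial_p\D=\{j\}$ and, by~\eqref{eq:ports}, $\partial_p\D^2=\{ji: i\in\partial_t\D\}$. Since $t$ is diagonal or equal to $p$, this set has one element. Then $h(\kappa)=\infty$ by Lemma~\ref{lem:basic}(4), contrary to the hypothesis.
\end{proof}

\begin{definition}
A state $\sigma$ with $1\leq h(\sigma)<\infty$ is \emph{tight} if every state that strictly contains it has smaller height. A \emph{witness} of $\sigma$ is a word of length $h(\sigma)$ that separates $\sigma$.
\end{definition}

Every state of finite positive height is contained in a tight state of the same height. A witness of a tight state separates no strictly larger state.

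\begin{proposition}\label{prop:family}
Suppose that some state has finite height $H\geq1$. Then there are tight states $\sigma_1,\ldots,\sigma_H$ with $h(\sigma_m)=m$ such that $(\sigma_m,\sigma_{m'})\neq(\tau_t,\tau_{-t})$ whenever $m\neq m'$ and $t\in\P$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:basic}(2), there are cuts $\kappa_H,\kappa_{H-1},\ldots,\kappa_1$, each a $1$-refinement of the preceding one, with $h(\kappa_m)=m$. Let $\sigma_m$ be a tight state of height $m$ containing the state of $\kappa_m$. Suppose that $m<m'$, $\sigma_m=\tau_t$ and $\sigma_{m'}=\tau_{-t}$. Then $\{t\}$ is a class of the state of $\kappa_m$. Applying Lemma~\ref{lem:bridge} to $\kappa_{m+1}$ yields $m+1>m'$, which is absurd.
\end{proof}

We now use planarity to restrict the shape of tight states.

\begin{lemma}\label{lem:planar}
Let $w\in\D^m$, let $C$ be a component of $\Gamma_m-\{w\}$, and let $t_1,t_2,t_3,t_4$ be distinct directions in cyclic order. If $C$ contains a $t_1$-port and a $t_3$-port, then $\D^m\setminus C$ cannot contain both a $t_2$-port and a $t_4$-port.
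\end{lemma}
\begin{proof}
Suppose that $u_k\in\partial_{t_k}\D^m$ for $1\leq k\leq4$, with $u_1,u_3\in C$ and $u_2,u_4\notin C$. The set $\D^m\setminus C$ is connected, since every component of $\Gamma_m-\{w\}$ contains a neighbor of $w$. Join $u_1$ to $u_3$ by a path in $C$, join $u_2$ to $u_4$ by a path in $\D^m\setminus C$, and draw the edges as straight segments. Prolong the paths by the segments from $u_k$ to $u_k+t_k$. The four new endpoints are distinct and lie in cyclic order on the boundary of the square $[-1,N^m]^2$. By the Jordan curve theorem, the two curves meet.

Outside $[0,N^m-1]^2$ the four added segments are pairwise disjoint, and the two paths have no common vertex. So the paths contain the two diagonals of some unit square. This forces $|\P|=8$, and then the four vertices of that square are pairwise adjacent. One of the two vertices on the second path differs from $w$. It has a neighbor in $C$ and so belongs to $C$, a contradiction.
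\end{proof}

Given a state $P\,|\,Q$, call a direction \emph{unused} if it is not in $P\cup Q$. An unused direction $t$ is \emph{free for $P$} if it is adjacent to no element of $Q$, that is, if $(P\cup\{t\})\,|\,Q$ is a state.

\begin{lemma}\label{lem:tight}
Let $P\,|\,Q$ be a tight state with witness $w\in\D^m$. The following statements hold, and so do those obtained by exchanging $P$ and $Q$.
\begin{enumerate}
\item If $t$ is free for $P$, then some component of $\Gamma_m-\{w\}$ meets $\partial_t\D^m$ and $\partial_Q\D^m$, and hence misses $\partial_P\D^m$.
\item An arc of the cyclic order that has both ends in $P$ and misses $Q$ contains no direction that is free for $P$.
\item An arc that misses $Q$ cannot contain distinct directions $p,u,v$, in this order, with $p\in P$, $u$ free for $P$ and $v$ free for $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $w$ separates $P\,|\,Q$ but not $(P\cup\{t\})\,|\,Q$.

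For (2), suppose that the arc has ends $p,p'$ and contains a direction $t$ that is free for $P$. The component given by (1) contains a $t$-port and a $q$-port for some $q\in Q$, but no $p$-port and no $p'$-port. Since $t,p',q,p$ are in cyclic order, this contradicts Lemma~\ref{lem:planar}.

For (3), part (1) gives a component $C$ that contains a $u$-port and a $q$-port for some $q\in Q$ and misses $\partial_P\D^m$. It also gives a component that contains a $v$-port and meets $\partial_P\D^m$, and so differs from $C$. Thus $\D^m\setminus C$ contains a $v$-port and a $p$-port. As $u,v,q,p$ are in cyclic order, Lemma~\ref{lem:planar} is again contradicted.
\end{proof}

\section{Finite heights are at most five}\label{sec:five}

In this section we prove Theorem~\ref{thm:height}. Let $\sigma_1,\ldots,\sigma_H$ be as in Proposition~\ref{prop:family}. We have to show that $H\leq5$. If $|\P|=2$, there is only one state, so we assume that $|\P|\geq4$. By Lemma~\ref{lem:basic}(4), no class of a tight state consists of a single diagonal direction.

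\subsection{Carpets with a diagonal direction}

Let $P\,|\,Q$ be a tight state.

\textbf{Case 1}. $|\P|=4$. Then $\P=\{\pm t,\pm d\}$ with $t$ axial and $d$ diagonal, and no two directions are adjacent. An unused direction is free for both classes, so by Lemma~\ref{lem:tight}(1) it has ports in two different components. Hence neither $d$ nor $-d$ is unused. If they lie in different classes, then each class also contains one of $\pm t$, which leaves two states. If they lie in the same class, then by Lemma~\ref{lem:tight}(2) the state is $\tau_t$, $\tau_{-t}$ or $\{\pm d\}\,|\,\{\pm t\}$. So $H\leq5$.

\textbf{Case 2}. $|\P|=6$. Here two directions are adjacent exactly when they are consecutive in the cyclic order. Each passage from one class to the other around the circle requires an unused direction. There cannot be four such passages, as this would require eight directions. So $P$ and $Q$ lie in disjoint arcs. By Lemma~\ref{lem:tight}(2), each class is itself an arc. By Lemma~\ref{lem:tight}(3), each of the two gaps between the classes consists of a single direction. Consequently $P\,|\,Q$ is either $\tau_t$ with $t$ axial, or one of the three states whose classes are opposite pairs of consecutive directions. At most two of the $\sigma_m$ are of the first kind, by Proposition~\ref{prop:family}. So $H\leq5$.

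\textbf{Case 3}. $|\P|=8$. Put $\Lambda_\pm=\{\pm1\}\times\{-1,0,1\}$. If $\dL\in P$, then $Q\subset\Lambda_+$. Then $Q$ contains $\dR$ or both of $(1,\pm1)$, and either possibility forces $P\subset\Lambda_-$. The other axial directions behave in the same way. If no axial direction is used, then each class consists of two diagonal directions. Thus either the state is $\{\pm(1,1)\}\,|\,\{\pm(1,-1)\}$ or, up to a quarter turn and an exchange of the classes, $P\subset\Lambda_-$ and $Q\subset\Lambda_+$.

In the latter case every element of $\Lambda_-\setminus P$ is free for $P$. Lemma~\ref{lem:tight}(2) shows that $\dL\in P$. All four corner digits belong to $\D$, so the ports in the directions $(-1,\pm1)$ are $\dL$-ports, and Lemma~\ref{lem:tight}(1) gives $P=\Lambda_-$. Similarly $Q=\Lambda_+$. So there are at most three tight states, and $H\leq3$.

\subsection{Carpets without diagonal directions}

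It remains to treat $\P=\{\dR,\dT,\dL,\dB\}$. Now no two directions are adjacent, so every unused direction is free for both classes. By~\eqref{eq:ports}, $\partial_t\D^m$ is the set of all words of length $m$ with letters in $\partial_t\D$.

Label the vertices of an octagon by $\Z/8\Z$, and place $\dR,\dT,\dL,\dB$ at the even vertices $0,2,4,6$. A chord of the octagon divides the other six vertices into two open arcs. If each of these arcs contains an even vertex, the chord \emph{represents} the state whose classes are the sets of even vertices in the two arcs. For instance, $\{7,1\}$, $\{1,6\}$ and $\{2,6\}$ represent $\st{R}{TLB}$, $\st{R}{TL}$ and $\st{R}{L}$, respectively. The even endpoints of the chord are exactly the unused directions. Two chords \emph{cross} if their endpoints are distinct and alternate around the octagon.

\begin{lemma}\label{lem:chord}
Every tight state is represented by a unique chord.
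\end{lemma}
\begin{proof}
Uniqueness is clear. The states not represented by a chord are $\st{RL}{TB}$ and the rotations of $\st{R}{TB}$ and $\st{R}{T}$. The last two types are not tight, by parts (2) and (3) of Lemma~\ref{lem:tight}, respectively.

Suppose that $\st{RL}{TB}$ has positive height, so that some $j\in\D$ separates it. Then no component of $\Gamma_1-\{j\}$ contains ports of two perpendicular directions. By Lemma~\ref{lem:planar}, none contains ports of two opposite directions either. Hence $j$ separates every state, and every cut has a $1$-refinement. All heights are then infinite, so $\st{RL}{TB}$ is not tight.
\end{proof}

Let $c_m$ be the chord of $\sigma_m$, and fix a witness $w_m\in\D^m$ of $\sigma_m$. The chords $c_1,\ldots,c_H$ are distinct.

\begin{lemma}\label{lem:cross}
If $m<m'$ and $c_m$ crosses $c_{m'}$, then $w_m$ is a prefix of $w_{m'}$.
\end{lemma}
\begin{proof}
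Write $\sigma_m=P\,|\,Q$, $\sigma_{m'}=P'\,|\,Q'$, $w=w_m$ and $v=w_{m'}|_m$, and suppose that $v\neq w$. Take a refinement $(X,w,Y)$ of $(P,0,Q)$, and put
\[
A=(X\cap\D^m)\cup\{w\},\qquad B=(Y\cap\D^m)\cup\{w\}.
\]
These sets are connected, they cover $\D^m$, and there is no edge between $A\setminus\{w\}$ and $B\setminus\{w\}$. For each direction $t$ we have
\begin{equation}\label{eq:sides}
t\in P\ \Longrightarrow\ \partial_t\D^m\subset A,\qquad\quad
t\notin Q\ \Longrightarrow\ \partial_t\D^m\cap A\neq\varnothing,
\end{equation}
where the second implication for unused $t$ comes from Lemma~\ref{lem:tight}(1). The same holds with $(P,Q,A)$ replaced by $(Q,P,B)$.

Make this construction for $\sigma_{m'}$ at level $m'$, and let $A',B'\subset\D^m$ be the sets of prefixes of length $m$ of the two resulting sets. As in the proof of Lemma~\ref{lem:basic}, $A'\cap B'=\{v\}$ and there is no edge between $A'\setminus\{v\}$ and $B'\setminus\{v\}$. The ports of level $m$ are the prefixes of those of level $m'$, so~\eqref{eq:sides} also holds for $(P',Q',A')$ and for $(Q',P',B')$.

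Name the classes so that $v\in B$ and $w\in B'$. The connected set $A$ contains $w$ and avoids $v$, so $A\subset B'\setminus\{v\}$. Hence $A\cap A'=\varnothing$.

Consider the closed arc cut off by $c_m$ on the side of $P$, and the closed arc cut off by $c_{m'}$ on the side of $P'$. Since the chords cross, the intersection of these arcs contains two consecutive vertices, and thus an even vertex $t$. Then $t\notin Q\cup Q'$. The chords have no common endpoint, so $t\in P\cup P'$. By~\eqref{eq:sides}, $\partial_t\D^m$ is contained in one of $A,A'$ and meets the other. This contradicts $A\cap A'=\varnothing$.
\end{proof}

\begin{lemma}\label{lem:four}
For each $j\in\D$ there is a set $V(j)$ of at most four vertices of the octagon that contains both endpoints of $c_m$ whenever $w_m$ begins with $j$.
\end{lemma}
\begin{proof}
For each direction $t$ and each $u\in\partial_t\D$, attach to $\Gamma_1$ a new vertex $u+t$, joined to $u$ only, and call it a \emph{$t$-leaf}. We obtain a connected plane graph $\widehat\Gamma$ in the square $[-1,N]^2$, with all degrees at most four. The new leaves lie on the boundary of this square and are thereby cyclically ordered. The graph $\widehat\Gamma-\{j\}$ has at most four components. Each of them has connected complement in $\widehat\Gamma$, so by the Jordan curve theorem the new leaves that it contains form an interval of the cyclic order.

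Call a pair of consecutive new leaves a \emph{break} if they lie in different components of $\widehat\Gamma-\{j\}$. There are at most four breaks. To a break between two $t$-leaves assign the even vertex $t$. To a break between leaves of two different directions assign the odd vertex between these directions. Let $V(j)$ be the set of assigned vertices.

Suppose that $w_m$ begins with $j$, so that $j$ separates $\sigma_m$ by Lemma~\ref{lem:basic}(1). An odd endpoint of $c_m$ lies between two directions in different classes of $\sigma_m$. No component of $\Gamma_1-\{j\}$ contains ports of both, so the corresponding pair of consecutive leaves is a break.

An even endpoint $t$ of $c_m$ is unused. By Lemma~\ref{lem:tight}(1), $\partial_t\D^m$ meets two components of $\Gamma_m-\{w_m\}$. In particular $|\partial_t\D|\geq2$. Suppose that $t\notin V(j)$. Then all the $t$-leaves lie in one component of $\widehat\Gamma-\{j\}$. As there are at least two of them, none is attached to $j$, and $\partial_t\D$ lies in one component $C$ of $\Gamma_1-\{j\}$. But then $\partial_t\D^m$ lies in the connected set $C\D^{m-1}$, which avoids $w_m$. This contradiction shows that $t\in V(j)$.
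\end{proof}

\begin{corollary}\label{cor:matching}
Each of the chords $c_1,\ldots,c_H$ crosses at most one of the others.
\end{corollary}
\begin{proof}
If one chord crossed two others, then by Lemma~\ref{lem:cross} the three witnesses would begin with the same digit $j$. All endpoints would lie in $V(j)$. But four vertices span only one pair of crossing chords.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:height}]
The \emph{length} of an arc is its number of edges, and the length of a chord is that of the shorter of its two arcs. A chord representing a state has length $2$, $3$ or $4$. Call it \emph{short} in the first case and \emph{long} otherwise. The short chords that represent states are those of the states $\tau_t$, and they have odd endpoints. By Proposition~\ref{prop:family}, no two of the $c_m$ are antipodal short chords. Hence at most two of the $c_m$ are short.

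Suppose first that no two long chords among the $c_m$ cross. They can then be completed to a triangulation of the octagon. A triangulation has five diagonals, at least two of which have length $2$. So there are at most three long chords, and $H\leq5$.

Now suppose that two long chords $c_m$ and $c_{m'}$ cross, where $m<m'$. Their endpoints divide the octagon into four arcs. The lengths of these arcs add up to $8$, and those of two neighboring arcs add up to at least $3$. By Corollary~\ref{cor:matching}, every other chord of our family has both endpoints in one of the four closed arcs.

We claim that each arc has length at most $3$. Otherwise the lengths are $1,2,1,4$ in cyclic order. After a rotation through a multiple of a quarter turn, the two chords are $\{0,3\}$ and $\{1,4\}$, or $\{1,4\}$ and $\{2,5\}$. The two states are accordingly
\[
\st{T}{LB}\ \text{ and }\ \st{T}{BR},\qquad\text{or}\qquad \st{T}{BR}\ \text{ and }\ \st{L}{BR}.
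\]
In both cases they have the form $P\,|\,Q$ and $P\,|\,Q'$, with neither of $Q,Q'$ contained in the other. By Lemmas~\ref{lem:cross} and~\ref{lem:basic}(1), the word $w_m$ separates both of them, and so it separates $P\,|\,(Q\cup Q')$. This contradicts the tightness of $\sigma_m$, and the claim follows.

Therefore any further long chord joins the two ends of an arc of length $3$. If there is at most one such arc, we have at most three long chords, and $H\leq5$. Otherwise the lengths are $3,1,3,1$ in cyclic order, and there are at most four long chords. Each arc of length $3$ contains exactly two odd vertices, and these two arcs are antipodal. So only two short chords are available, they are antipodal, and at most one of them belongs to the family. Again $H\leq5$.
\end{proof}

\section{Proof of the cut point criterion}\label{sec:main}

The following lemma is a version of \cite[Theorem 4.2]{DLRWX23}. We include its short proof.

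\begin{lemma}\label{lem:cutpoint}
If some $\Gamma_n$ has a cut of infinite height, then $F$ has a cut point.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(2), there are cuts $(X_m,v_m,Y_m)$ of $\Gamma_m$ for $m\geq n$, each a $1$-refinement of the preceding one. Let $A_m$ and $B_m$ be the unions of the cells indexed by $X_m$ and $Y_m$. These sets are compact and disjoint, and they increase with $m$. The cells $\vp_{v_m}(F)$ decrease to a point $x$. Put
\[
A=\{x\}\cup\bigcup_{m\geq n}A_m,\qquad B=\{x\}\cup\bigcup_{m\geq n}B_m.
\]
Then $A=\bigcap_{m\geq n}(A_m\cup\vp_{v_m}(F))$ is compact, and similarly so is $B$. Both sets have more than one point, $A\cup B=F$ and $A\cap B=\{x\}$. Thus $F\setminus\{x\}$ is disconnected.
\end{proof}

\begin{proposition}\label{prop:infinite}
Let $k\geq7$. If $\chi(\Gamma_k)\geq|\D|^6-1$, then $\Gamma_{k-6}$ or $\Gamma_{k-5}$ has a cut of infinite height.
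\end{proposition}
\begin{proof}
There is a cut $(X,v,Y)$ of $\Gamma_k$ with $|X|,|Y|\geq|\D|^6-1$. Write $v=uw$ with $u\in\D^{k-6}$ and $w=w_1\cdots w_6\in\D^6$, and put $Z=\D^{k-6}\setminus\{u\}$. For each $z\in Z$, the connected set $z\D^6$ lies in $X$ or in $Y$.

If both possibilities occur, then $(X,v,Y)$ is a $6$-refinement of a cut of $\Gamma_{k-6}$. That cut has height at least $6$, and hence infinite height by Theorem~\ref{thm:height}.

Otherwise we may assume that $Z\D^6\subset Y$. Since $|X|\geq|\D|^6-1$, it follows that $X=u\D^6\setminus\{v\}$ and $Y=Z\D^6$. Let $P=\{t\in\P: u+t\in Z\}$. There is no edge between $X$ and $Y$, so $\partial_t\D^6=\{w\}$, and hence $\partial_t\D^2=\{w_1w_2\}$, for every $t\in P$. By Lemma~\ref{lem:thin}, the word $w^{(m)}=w_1w_2^{m-1}$ is the only element of $\partial_P\D^m$. Therefore
\[
\big(u\D^m\setminus\{uw^{(m)}\},\ uw^{(m)},\ Z\D^m\big),\qquad m\geq1,
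\]
is a sequence of cuts, each a $1$-refinement of the preceding one. The first of them is a cut of $\Gamma_{k-5}$ of infinite height.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F$ has cut points, then $\chi(\Gamma_k)\geq|\D|^{k-1}-1\geq|\D|^6-1$ by Theorem~\ref{thm:known}(1). The converse follows from Proposition~\ref{prop:infinite} and Lemma~\ref{lem:cutpoint}.
\end{proof}

\section{Six levels are not enough}\label{sec:example}

In this section we prove Theorem~\ref{thm:sharp}. Brackets denote intervals of integers.

\begin{example}\label{ex:main}
Let $N=a+11$ with $a\geq0$, and let $\D=K_0\cup\cdots\cup K_6$, where
\begin{align*}
K_0&=[0,1]\times[2,5],\\
K_1&=[1,a+3]\times[0,1],\\
K_2&=([a+3,a+6]\times[2,5])\cup([a+5,a+6]\times[0,5])\cup([a+3,a+7]\times[4,5]),\\
K_3&=([a+8,a+9]\times[1,4])\cup([a+8,a+10]\times[1,2]),\\
K_4&=[a+9,a+10]\times[4,7],\\
K_5&=[a+3,a+9]\times[7,a+10],\\
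K_6&=([1,a+1]\times[7,a+9])\cup\{(a+2,7)\}.
\end{align*}
Figure~\ref{fig:example} shows the case $a=0$.
\end{example}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.62]
\fill[blue!25] (0,2) rectangle (2,6);
\fill[orange!40] (1,0) rectangle (4,2);
\fill[blue!25] (3,2) rectangle (7,6);
\fill[blue!25] (5,0) rectangle (7,2);
\fill[blue!25] (7,4) rectangle (8,6);
\fill[orange!40] (8,1) rectangle (10,5);
\fill[orange!40] (10,1) rectangle (11,3);
\fill[blue!25] (9,4) rectangle (11,8);
\fill[orange!40] (3,7) rectangle (10,11);
\fill[green!30] (1,7) rectangle (2,10);
\fill[green!30] (2,7) rectangle (3,8);
\fill[gray!45] (9,4) rectangle (10,5);
\fill[gray!45] (9,7) rectangle (10,8);
\draw[gray,very thin] (0,0) grid (11,11);
\draw[thick] (0,0) rectangle (11,11);
\foreach \x/\y in {1/2,1/1,3/1,3/2,7/4,8/4,9/4,9/7}
  \fill (\x+0.5,\y+0.5) circle (0.15);
\node at (3.5,7.5) {$v$};
\foreach \y in {2,4,5}{
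  \draw[very thick] (-0.35,\y+0.5)--(0,\y+0.5);
  \draw[very thick] (11,\y+0.5)--(11.35,\y+0.5);}
\foreach \x in {3,5,6}{
  \draw[very thick] (\x+0.5,-0.35)--(\x+0.5,0);
  \draw[very thick] (\x+0.5,11)--(\x+0.5,11.35);}
\foreach \n in {0,...,10}{
  \node[font=\scriptsize] at (\n+0.5,-0.75) {\n};
  \node[font=\scriptsize] at (-0.8,\n+0.5) {\n};}
\node[font=\small] at (0.5,3.5) {$K_0$};
\node[font=\small] at (2.5,0.5) {$K_1$};
\node[font=\small] at (5.5,3.5) {$K_2$};
\node[font=\small] at (8.5,2.5) {$K_3$};
\node[font=\small] at (10.5,6.5) {$K_4$};
\node[font=\small] at (6.5,9.5) {$K_5$};
\node[font=\small] at (1.5,8.5) {$K_6$};
\end{tikzpicture}
\caption{The digit set of Example~\ref{ex:main} for $N=11$. Dots mark the eight junctions, and ticks mark the ports. The two gray digits each belong to two blocks.}
\label{fig:example}
\end{figure}

No corner digit belongs to $\D$, so there are no diagonal directions. The digits $(0,y)$ and $(N-1,y)$ both belong to $\D$ exactly when $y\in\{2,4,5\}$. The digits $(x,0)$ and $(x,N-1)$ both belong to $\D$ exactly when $x\in\{a+3,a+5,a+6\}$. For each such $y$, the set $F$ contains the fixed points $(0,\frac{y}{N-1})$ and $(1,\frac{y}{N-1})$, and similarly for each such $x$. Hence $\P=\{\dR,\dT,\dL,\dB\}$, and any two intersecting cells of the same level have at least three common points. Each direction has three ports of level $1$. The $\dL$-ports lie in $K_0$ and the $\dT$-ports lie in $K_5$. The $\dB$-ports are spread over $K_1$ and $K_2$, and the $\dR$-ports over $K_3$ and $K_4$.

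Each of the blocks $K_0,\ldots,K_5$ is connected and has no cut vertex. In $\Gamma_1$ they form a chain with the following five links, and have no other contacts:
\begin{enumerate}
\item $K_0$ and $K_1$ are joined by the edge between $(1,2)$ and $(1,1)$;
\item $K_1$ and $K_2$ are joined by the edge between $(a+3,1)$ and $(a+3,2)$;
\item $K_2$ and $K_3$ are joined by the edge between $(a+7,4)$ and $(a+8,4)$;
\item $K_3$ and $K_4$ share the vertex $(a+9,4)$;
\item $K_4$ and $K_5$ share the vertex $(a+9,7)$.
\end{enumerate}
We call these eight vertices \emph{junctions}. The connected set $K_6$ contains no ports. It is attached to the chain by a single edge, which ends at $v=(a+3,7)\in K_5$. Thus $\Gamma_1$ is connected, and so is $F$ by Hata's theorem.

\begin{lemma}\label{lem:exheights}
In Example~\ref{ex:main}, every state has height at most $5$, and $h(\st{L}{RT})=5$.
\end{lemma}
\begin{proof}
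If $j\in\D$ is not a junction, then $(K_0\cup\cdots\cup K_5)\setminus\{j\}$ is connected and contains ports of all four directions. So $j$ separates no state.

If $j$ is a junction, then $j$ is not a port and $\Gamma_1-\{j\}$ has exactly two components. They define a cut of $\Gamma_1$, whose state we denote by $o(j)$. Let $\rho(j)$ be the state whose classes consist of the directions having all their ports in the first and in the second component, respectively. Then $j$ separates a state $s$ exactly when $s$ is contained in $\rho(j)$, and in that case the resulting $1$-refinement has state $o(j)$. The following table lists these states. Its last column is justified below.
\[
\begin{array}{c|c|c|c}
j & \rho(j) & o(j) & h(o(j))\\ \hline
(a+9,7) & \st{T}{LBR} & \st{LT}{RB} & 0\\
(1,2) & \st{L}{BRT} & \st{B}{LT} & 0\\
(1,1) & \st{L}{BRT} & \st{T}{RB} & 1\\
(a+7,4) & \st{LB}{RT} & \st{R}{LT} & 0\\
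(a+8,4) & \st{LB}{RT} & \st{L}{RB} & 2\\
(a+9,4) & \st{T}{LB} & \st{LB}{RT} & 3\\
(a+3,2) & \st{L}{RT} & \st{B}{RT} & 3\\
(a+3,1) & \st{L}{RT} & \st{T}{LB} & 4
\end{array}
\]
We apply Lemma~\ref{lem:basic}(2) repeatedly. Every $\rho(j)$ has $\dL$ and $\dT$ in different classes, so the three states that have $\dL$ and $\dT$ in one class have height $0$. Among the states $\rho(j)$:
\begin{itemize}
\item only $\st{T}{LBR}$ contains $\st{T}{RB}$, which thus has height $1$;
\item only $\st{L}{BRT}$ contains $\st{L}{RB}$, which thus has height $2$;
\item only $\st{LB}{RT}$ contains $\st{LB}{RT}$ or $\st{B}{RT}$, which thus have height $3$;
\item exactly $\st{T}{LBR}$, $\st{LB}{RT}$ and $\st{T}{LB}$ contain $\st{T}{LB}$, which thus has height $4$.
\end{itemize}
So every $1$-refinement of every cut has height at most $4$, and all heights are at most $5$. The last row of the table shows that $h(\st{L}{RT})=5$.
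\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $F$ be as in Example~\ref{ex:main}. No cut has infinite height, so $\chi(\Gamma_7)<|\D|^6-1$ by Proposition~\ref{prop:infinite}. Intersecting cells of the same level have more than one common point, so~\eqref{eq:locfrag} never holds. By Corollary~\ref{cor:carpet}, $F$ is homeomorphic to the standard Sierpi\'nski carpet.

The cut $(K_6,\,v,\,\D\setminus(K_6\cup\{v\}))$ of $\Gamma_1$ has state $\st{L}{RT}$. For $2\leq k\leq6$ it therefore has a $(k-1)$-refinement. Each side of this cut of $\Gamma_k$ contains a connected set of the form $i\D^{k-1}$, so $\chi(\Gamma_k)\geq|\D|^{k-1}$. Explicitly, the cut vertex of $\Gamma_6$ is the word
\[
(a+3,7)\,(a+3,1)\,(a+9,4)\,(a+8,4)\,(1,1)\,(a+9,7).
\]

Now let $k\geq7$ and $u\in\D^{k-6}$. Since $K_6\cup\{v\}$ contains no ports, the set $uK_6$ is one side of a cut of $\Gamma_{k-5}$ at the vertex $uv$, and the state of this cut is again $\st{L}{RT}$. Take a $5$-refinement. One of its sides contains the connected set $uK_6\D^5$, and the other contains $z\D^6$ for every $z\in\D^{k-6}\setminus\{u\}$. Thus $\chi(\Gamma_k)\geq|K_6|\,|\D|^5$. Finally, $|K_6|=(a+2)^2$ and $|\D\setminus K_6|=9a+80$, so
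\[
1-\frac{|K_6|}{|\D|}=\frac{9a+80}{a^2+13a+84}\leq\frac{12}{a+11}=\frac{12}{N}.
\]
The inequality is equivalent to $3a^2-23a+128\geq0$, which holds for all $a$.
\end{proof}

\begin{remark}
The five states $\rho(j)$ are represented by the five diagonals of the octagon that issue from the vertex $3$. The example is built by choosing the shape of each link so that cutting it produces a state that only a link of lower height can separate.
\end{remark}

\section{Further remarks}\label{sec:remarks}

\subsection{Running the test at low levels}

Luo and Rao~\cite[Section 3]{LR25} ask how to recognize the Sierpi\'nski carpet among connected GSCs from the first few approximations, say four. Theorem~\ref{thm:sharp} shows that the condition of Theorem~\ref{thm:known}(1), checked at the first four levels, cannot do this. Heights, however, make it unnecessary to draw any graph beyond $\Gamma_2$.

\begin{corollary}
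A connected GSC has cut points if and only if $\Gamma_1$ or $\Gamma_2$ has a cut of height at least $6$.
\end{corollary}
\begin{proof}
If there are cut points, apply Theorem~\ref{thm:main} and Proposition~\ref{prop:infinite} with $k=7$. The converse follows from Theorem~\ref{thm:height} and Lemma~\ref{lem:cutpoint}.
\end{proof}

The set $\P$ can be read off from $\D-\D$, see~\cite[Section 2]{DLRWX23}. The $1$-refinements of the cuts $(P,0,Q)$ involve only $\D$ and its at most eight neighboring translates. By Lemma~\ref{lem:basic}(2), they determine all heights, exactly as in Lemma~\ref{lem:exheights}. The condition in Theorem~\ref{thm:known}(2) also involves only cells of levels $1$ and $2$.

\subsection{Bara\'nski carpets}

A Bara\'nski carpet~\cite{Bar07} is defined like a GSC, except that the unit square is divided into $N_1\geq2$ columns and $N_2\geq2$ rows of arbitrary positive widths and heights, and is mapped onto each selected rectangle by an affine map that is increasing in each coordinate. Cells and Hata graphs are defined as before.

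\begin{theorem}
Let $k\geq7$. A connected Bara\'nski carpet with digit set $\D$ has cut points if and only if $\chi(\Gamma_k)\geq|\D|^6-1$.
\end{theorem}
\begin{proof}
By~\cite[Section 6.2]{DLRWX23}, a connected Bara\'nski carpet with cut points satisfies $\chi(\Gamma_k)\geq|\D|^{k-1}-1$ for all $k\geq2$. This proves the necessity.

For $r=1,2$ there is an increasing homeomorphism of $[0,1]$ that sends each $N_r$-adic interval to the interval with the same address in the iterated subdivision of the $r$-th coordinate. The product of these two maps carries the carpet with digit set $\D$ on the uniform $N_1\times N_2$ grid onto the given carpet, and it carries cells to cells. So we may assume that the grid is uniform. In that case the proofs of Theorem~\ref{thm:height}, Lemma~\ref{lem:cutpoint} and Proposition~\ref{prop:infinite} apply once multiplication by $N$ is replaced by the matrix $\operatorname{diag}(N_1,N_2)$, and the squares in Lemmas~\ref{lem:planar} and~\ref{lem:four} by the corresponding rectangles. This proves the sufficiency.
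\end{proof}

\end{document}
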